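\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rufp}{\textsc{Round-UFP}\xspace}
\newcommand{\rsap}{\textsc{Round-SAP}\xspace}
\newcommand{\optu}{\mathit{OPT}_{\mathit{UFP}}}
\newcommand{\opts}{\mathit{OPT}_{\mathit{SAP}}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Hardness Proof for \rufp and \rsap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \rufp and \rsap, jobs on a capacitated path must be packed into as few copies (rounds) of the path as possible. Kar, Khan, and Wiese proved that it is NP-hard to approximate either problem with asymptotic ratio $1+1/1398$, even for uniform capacities. We give a short proof of their theorem, starting from the same gap version of 3-dimensional matching, and raise the bound to $1+1/920$. In our instances a round holds at most seven jobs unless it encodes a triplet, so it suffices to count jobs. We also shorten the proofs of their asymptotic $(2+\eps)$-approximation for uniform capacities and their $O(\log\log\min\{n,m\})$-approximation for general capacities, and we make the latter deterministic.
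\end{abstract}

\section{Introduction}

\rufp and \rsap are the \textsc{Bin Packing} versions of unsplittable flow on a path and of storage allocation. An instance of either problem consists of a path with $m$ edges and a set of $n$ jobs. The vertices are consecutive integers, and each edge $e$ has a positive integer capacity $c_e$. A job is a triple $j=(s_j,t_j,d_j)$. It uses the edges between the vertices $s_j<t_j$, and its demand $d_j$ is a positive integer.

The jobs must be partitioned into as few \emph{rounds} as possible. In \rufp, the jobs of a round that use an edge $e$ may have total demand at most $c_e$. In \rsap, every job also receives a height $h_j\ge0$ with $h_j+d_j\le c_e$ on all its edges, and the open rectangles $(s_j,t_j)\times(h_j,h_j+d_j)$ of a round must be disjoint.

On a single edge both problems are \textsc{Bin Packing}, which has an asymptotic polynomial-time approximation scheme (APTAS)~\cite{FL}. The main theorem of Kar, Khan, and Wiese~\cite[Section~3]{KKW} says that this fails on longer paths: for some $\delta_0>1/1398$, it is NP-hard to achieve an asymptotic ratio below $1+\delta_0$ for either problem, even if all capacities are equal.

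\subsection{Our Contributions}

We prove this theorem with $\delta_0>1/920$ (Theorem~\ref{thm:main}). The whole proof is in Section~\ref{sec:lower}. Its only external ingredient is the hardness of 3-dimensional matching due to Chleb\'ik and Chleb\'ikov\'a, which is also the starting point of~\cite{KKW}. As there, all numbers are polynomially bounded and a round contains at most eight jobs.

We keep the basic gadget of~\cite{KKW}. A number is represented by a left job and a right job whose widths are traded against their demands, and in a round with eight jobs three inequalities become tight. We simplify the reduction in three ways.
\begin{itemize}
\item \emph{One count for all rounds.} In~\cite{KKW}, unmatched objects are packed with large dummy jobs. Rounds with a dummy need their own lemma, and the final count involves three kinds of rounds. We use fillers of about the same demand as all other jobs. They let us pack the unmatched objects at seven jobs per round, which is the bound for \emph{every} round that does not encode a triplet. The lower bound on the number of rounds is then just $(n-\nu)/7$, where $\nu$ is the size of a maximum matching. This change also gives the better constant.
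\item \emph{No case analysis.} In~\cite{KKW}, elements and triplets yield jobs of different shapes. Before the three inequalities can be used, a case analysis based on several estimates must show that a round with eight jobs has exactly one triplet job on each side. We define the jobs of elements and triplets by one symmetric formula, and the inequalities apply at once.
\item \emph{Plain digits.} The type tags in Woeginger's encoding~\cite{Woe}, and the lemma about them that \cite{KKW} imports, are not needed.
\end{itemize}

Sections~\ref{sec:uniform} and~\ref{sec:general} are supplements, and Theorem~\ref{thm:main} does not depend on them. They revisit the two principal algorithms of~\cite{KKW} and rely, as the originals do, on theorems of~\cite{BKKRT} and~\cite{CW}. For uniform capacities we remove the case distinction and the dynamic program. This recovers the asymptotic ratio, but not the absolute ratios of~\cite{KKW}. For general capacities we remove the configuration LP, its separation oracle, and the randomness. Table~\ref{tab:results} compares the statements.

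\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Result} & \textbf{Kar, Khan, and Wiese} & \textbf{This paper}\\
\hline
Hardness, uniform & asymp.\ $1+1/1398$ & asymp.\ $1+1/920$\\
Algorithm, uniform & asymp.\ $2+\eps$ & same ratio\\
Algorithm, general & $O(\log\log\min\{n,m\})$, randomized & same ratio, deterministic\\
\hline
\end{tabular}
\caption{Each row holds for both \rufp and \rsap.}
\label{tab:results}
\end{table}

\subsection{Other Related Work}

Encoding 3-dimensional matching by sums of four integers goes back to the reduction to \textsc{4-Partition} of Garey and Johnson~\cite{GJ}. Woeginger~\cite{Woe} applied it to two-dimensional vector packing, where one coordinate bounds the sum from above and the other from below. Ray~\cite{Ray} later repaired an oversight in that proof. Dummy items that absorb the unmatched objects appear in the work of Bansal et al.~\cite{BCKS} on rectangle packing and in~\cite{CC09,Ray}. Doron-Arad and Shachnai~\cite{DS} use filler items for the same purpose in bin packing with conflicts. For \rufp and \rsap, we know of no earlier proof that excludes an APTAS other than the one in~\cite{KKW}. The related problem of minimizing the peak load over a fixed number of rounds has an efficient approximation scheme~\cite{Hwang}.

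\section{Preliminaries}

We write $\optu$ and $\opts$ for the two optima of an instance. Every \rsap round is a \rufp round, so $\optu\le\opts$. An algorithm has \emph{asymptotic ratio} $\alpha$ if it uses at most $\alpha\cdot\mathit{OPT}+o(\mathit{OPT})$ rounds.

The remaining notions are needed only for the algorithms. The \emph{load} $l_e$ is the total demand of the jobs using $e$. The \emph{congestion} is $r:=\max_e\lceil l_e/c_e\rceil\le\optu$. For each job $j$ we fix a \emph{bottleneck edge}, that is, an edge of least capacity among those it uses. We call this capacity $b_j$ and assume $d_j\le b_j$. We may delete the edges outside the outermost job endpoints, and merge the edges between two consecutive endpoints into one edge with their least capacity. Hence we may assume $m<2n$.

\section{Lower Bounds}\label{sec:lower}

An instance of 3-dimensional matching consists of disjoint sets $X=\{x_1,\dots,x_q\}$, $Y=\{y_1,\dots,y_q\}$, $Z=\{z_1,\dots,z_q\}$ of \emph{elements} and a set $T\subseteq X\times Y\times Z$ of \emph{triplets}. Let $\nu$ be the largest number of pairwise disjoint triplets.

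\begin{theorem}[\cite{CC06,CC09}]\label{thm:3dm}
For instances in which every element lies in exactly two triplets, so that $|T|=2q$, it is NP-hard to distinguish $\nu\ge0.9793\,q$ from $\nu\le0.9691\,q$.
\end{theorem}

The published thresholds are $0.979338843$ and $0.9690082645$ (see also~\cite{Ray}). Our rounding only weakens the statement.

We call the $5q$ elements and triplets \emph{items}. With $\rho:=5q$, we give them the \emph{values}
\[
x_i\mapsto i,\qquad y_j\mapsto j\rho,\qquad z_k\mapsto k\rho^2,\qquad (x_i,y_j,z_k)\mapsto-(i+j\rho+k\rho^2).
\]
All values lie strictly between $-W$ and $W$, where $W:=\rho^3$.

\begin{lemma}\label{lem:values}
The values of four items sum to zero if and only if the items are a triplet and its three elements.
\end{lemma}

\begin{proof}
The ``if'' part is clear. Conversely, elements have positive values, so a zero sum involves a triplet. Move the triplets to the right-hand side of the equation and read both sides in base $\rho$. There are no carries, since $4q<\rho$. The right-hand side has three nonzero digits, whereas an element contributes to only one digit. So there are three elements and one triplet, and they agree digit by digit.
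\end{proof}

We now define the packing instance. Put
\[
K:=16W,\qquad \beta:=\lceil0.9793\,q\rceil,\qquad f:=\lceil(5q-4\beta)/3\rceil .
\]
The path has the vertices $-K,\dots,K$, and every edge has capacity $4K=64W$. There are $n=10q+f$ jobs:
\begin{itemize}
\item for each item, with value $a$, a \emph{left job} $(-K,\,a,\,K-a)$ and a \emph{right job} $(a,\,K,\,K+a)$;
\item $f$ \emph{fillers} $(-K,\,K,\,13W)$.
\end{itemize}
Left and right jobs have demands between $15W$ and $17W$. All numbers are $O(q^3)$, and the construction takes polynomial time.

\begin{lemma}\label{lem:sound}
A \rufp round contains at most eight jobs, and in any solution at most $\nu$ rounds contain eight. Hence $\optu\ge(n-\nu)/7$.
\end{lemma}

\begin{proof}
Since $5\cdot13W>64W$, a round has at most four jobs on any edge. Every job uses the first or the last edge, so a round has at most eight jobs. If it has eight, none of them uses both edges. It then consists of four left jobs and four right jobs. Let $A$ be the sum of the values of the left jobs and $B$ that of the right jobs.

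The first edge carries demand $4K-A\le4K$, and the last edge carries demand $4K+B\le4K$. Each of the $2K$ edges is used by at most four jobs, so the total width of the jobs is $(4K+A)+(4K-B)\le8K$. These three inequalities say that
\[
0\le A\le B\le0 .
\]
By Lemma~\ref{lem:values}, the left jobs belong to a triplet and its three elements. Each item has only one left job, so different rounds with eight jobs yield disjoint triplets. Thus there are at most $\nu$ such rounds, and a solution with $R$ rounds satisfies $n\le7R+\nu$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\nu\ge\beta$, then $\opts\le\beta+f$.
\end{lemma}

\begin{proof}
Choose $\beta$ disjoint triplets. We pack the jobs of each chosen triplet and of its three elements into one round. Let $a_1\ge\dots\ge a_4$ be the four values. They sum to zero, so all partial sums $S_i:=a_1+\dots+a_i$ are nonnegative. Stack the left jobs in this order, starting at height $0$, and do the same with the right jobs. Both stacks end at height $4K$. Consider the $i$-th left job and the $j$-th right job. If $i\ge j$, then $a_i\le a_j$, so they share no edge. If $i<j$, then the top of the former is not above the bottom of the latter, because $iK-S_i\le(j-1)K+S_{j-1}$. So the round is feasible.

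Divide the other $5q-4\beta$ items into $f$ groups of at most three, and pack each group with one filler. The two jobs of an item share no edge, so they fit side by side into a horizontal strip of height $17W$. Three strips and a filler have total height $3\cdot17W+13W=64W$.
\end{proof}

The main theorem follows by comparing the two bounds.

\begin{theorem}\label{thm:main}
Let $\delta_0:=\frac{3\cdot0.0102}{7\cdot4.0207}>\frac1{920}$. For both \rufp and \rsap, it is NP-hard to achieve an asymptotic ratio below $1+\delta_0$, even with uniform capacities. In particular, neither problem has an APTAS unless $\mathrm P=\mathrm{NP}$.
\end{theorem}

\begin{proof}
Let $U:=\beta+f$. From $3f\le5q-4\beta+2$ we get
\[
n=10q+f\ge7U+\beta-4\qquad\text{and}\qquad 3U\le5q-\beta+2\le4.0207\,q+2 .
\]
If $\nu\ge0.9793\,q$, then both optima are at most $U$ by Lemma~\ref{lem:complete}. If $\nu\le0.9691\,q$, then by Lemma~\ref{lem:sound} both are at least
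\[
\frac{n-\nu}{7}\ \ge\ U+\frac{0.0102\,q-4}{7}\ \ge\ (1+\delta_0)U-1 .
\]
Since $U\ge\beta$ grows with $q$, an algorithm with asymptotic ratio below $1+\delta_0$ separates the two cases of Theorem~\ref{thm:3dm} once $q$ exceeds a constant. Smaller instances can be solved by enumeration.
\end{proof}

\section{Algorithms for Uniform Capacity Case}\label{sec:uniform}

Suppose that all capacities equal $c$. For small demands, Kar, Khan, and Wiese compute one tall packing by the next theorem and cut it into rounds. We observe that after padding the instance, their argument covers all demands.

\begin{theorem}[\cite{BKKRT}]\label{thm:dsa}
There is a constant $\kappa$ such that the following holds for every sufficiently small fixed $\delta>0$. Given jobs with maximum load $L$ and demands at most $\delta^7L$, one can compute in polynomial time heights $h_j\ge0$ such that the rectangles are disjoint and $h_j+d_j\le(1+\kappa\delta)L$ for all $j$.
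\end{theorem}

\begin{theorem}\label{thm:uniform}
For uniform capacities and fixed $\eps>0$, a \rsap solution with $(2+\eps)r+O_\eps(1)$ rounds can be computed in polynomial time. This is an asymptotic $(2+\eps)$-approximation for both problems.
\end{theorem}

\begin{proof}
Fix a small $\delta\le\eps/(2\kappa)$ and put $N:=\lceil\delta^{-7}\rceil$. Append a new edge, used by $N$ new jobs of demand $c$ that use no other edge. Now $Nc\le L\le(r+N)c$, so Theorem~\ref{thm:dsa} applies and gives a packing of height $H\le(1+\eps/2)(r+N)c$. Discard the new jobs and draw horizontal lines at the multiples of $c$. The jobs between two consecutive lines form a round. So do the jobs cut by any one line, since no two of them share an edge. This gives at most $2\lceil H/c\rceil$ rounds.
\end{proof}

\section{General Case}\label{sec:general}

As in~\cite{KKW}, a job is \emph{small} if $d_j\le b_j/4$ and \emph{large} otherwise. We place the small jobs into horizontal bands of doubling height, a device used in~\cite[Section~6]{KKW} for a special case.

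\begin{lemma}\label{lem:small}
The small jobs can be packed into $O(r)$ \rsap rounds in polynomial time.
\end{lemma}

\begin{proof}
Let $J_i$ consist of the small jobs with $2^i\le b_j<2^{i+1}$. Their demands are below $2^{i-1}$. A job of $J_i$ that uses an edge $e$ also uses the nearest edge of capacity below $2^{i+1}$ to the left or to the right of $e$, possibly $e$ itself. Hence $J_i$ puts load at most $2^{i+2}r$ on $e$. With uniform capacity $2^{i-1}$, the congestion of $J_i$ is thus at most $8r$, and Theorem~\ref{thm:uniform} packs $J_i$ into $O(r)$ rounds. Lift these rounds into the band between the heights $2^{i-1}$ and $2^i\le b_j$. The bands are disjoint, so all sets $J_i$ can share the same $O(r)$ rounds.
\end{proof}

Following~\cite{BSW,KKW}, we draw each large job as high as possible, as the rectangle $R_j:=(s_j,t_j)\times(b_j-d_j,b_j)$. In a proper coloring of these rectangles, every color class is a \rsap round. Let $\omega$ be their clique number, that is, the largest number of pairwise intersecting ones.

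A \emph{test point} is a point $(x,c_e-\frac12)$, where $x$ is the midpoint of some edge and $e$ is any edge. There are at most $m^2$ test points. Pairwise intersecting rectangles share a test point: they have a common edge, and they all contain the height $\frac12$ below their lowest top side.

\begin{lemma}[cf.~\cite{BSW}]\label{lem:clique}
We have $\omega\le8\optu$.
\end{lemma}

\begin{proof}
Fix a test point $(x,y)$ and consider the large jobs of one \rufp round whose rectangles contain it. Each has demand greater than $b_j/4>y/4$. Among those whose bottleneck edge is at $x$ or to its left, let $j$ have the rightmost one. The others among them also use this edge, so their total demand is at most $b_j-d_j<y$. Hence there are at most three others. By symmetry, the round has at most eight rectangles containing $(x,y)$.
\end{proof}

\begin{theorem}[\cite{CW}]\label{thm:color}
Axis-parallel rectangles with clique number $w$ can be properly colored in polynomial time with $O(g(w))$ colors, where $g(w):=w\log_2(w+1)$.
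\end{theorem}

The theorem concerns closed rectangles. It applies to ours after we move each side inwards by $\frac14$, which preserves the intersection graph.

In~\cite{KKW}, the rectangles are split at random into classes, and a configuration LP first reduces $\omega$ so that a union bound over the classes is possible. The LP is not needed, because the clique numbers of the classes only have to be small on average.

\begin{lemma}\label{lem:split}
Let $\ell:=1+\lceil\log_2m\rceil$. The rectangles $R_j$ can be properly colored with $O(\omega\log(\ell+1))$ colors in deterministic polynomial time.
\end{lemma}

\begin{proof}
If $\omega\le\ell$, apply Theorem~\ref{thm:color}. Otherwise, assign each rectangle independently and uniformly to one of $k:=\lceil\omega/\ell\rceil\le2\omega/\ell$ classes. Let $N_{i,p}$ count the rectangles of class $i$ that contain the test point $p$, and let $\Phi:=\sum_{i,p}2^{N_{i,p}}$. Then
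\[
\mathbb E[\Phi]\le km^2(1+1/k)^\omega\le km^2\exp(\ell)\le k\,2^{4\ell}.
\]
Given a partial assignment, the conditional expectation of $\Phi$ is $\sum_{i,p}2^{N_{i,p}}(1+1/k)^{u_p}$. Here $N_{i,p}$ is the current count, and $u_p$ is the number of unassigned rectangles containing $p$. Assigning the rectangles one by one so as to minimize this quantity, we reach $\Phi\le k\,2^{4\ell}$ deterministically.

The clique numbers $\omega_i$ of the classes satisfy $\sum_i2^{\omega_i}\le\Phi$. The function $g$ is increasing, and $g(w+1)\le2g(w)$ for $w\ge4$. Hence $g(\omega_i)\le g(4\ell)\,(1+2^{\omega_i-4\ell})$, and $\sum_ig(\omega_i)\le2k\,g(4\ell)=O(\omega\log(\ell+1))$. Now apply Theorem~\ref{thm:color} to each class with its own colors.
\end{proof}

Lemmas~\ref{lem:small}, \ref{lem:clique} and~\ref{lem:split} give a \rsap solution with $O(\optu\log(\ell+1))$ rounds. Since $m<2n$ and $\optu\le\opts$, we obtain the following.

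\begin{theorem}
For general capacities, \rufp and \rsap have deterministic polynomial-time $O(\log\log\min\{n,m\})$-approximation algorithms.
\end{theorem}

\end{document}
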